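# A lateral atomic recoil force with polarization-independent strength between two photonic topological materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** An excited atom above a magnetized plasma recoils along the surface. For a lossless plasma in the quasi-static limit, the sign of this force is known to be independent of the atomic polarization. We show that its strength can be made independent as well. At the center of a planar slit between two coated, oppositely biased plasmas, the lateral force perpendicular to the bias takes exactly the same nonzero value for every linear, circular or elliptical transition dipole of given magnitude. The force scales as $1/d^4$, where $d$ is the distance to the walls, and the equality holds for the full Maxwell equations with small but finite absorption and retardation. The second wall is indispensable in the near field: above any single passive substrate, the ratio of the weakest to the strongest force is at most $3-2\sqrt2\approx0.17$, and this bound is sharp. We also show that, in part of the plasmon band, arbitrarily weak damping destroys even the sign independence of the single-interface force.

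---

An atom that emits preferentially to one side is pushed to the other. Near a reciprocal surface or fiber, this happens for a rotating dipole [1–3], because the spin of an evanescent wave is locked to its momentum [4]. The force reverses with the sense of rotation, and it vanishes for a linear electric dipole above any reciprocal planar substrate [5].

Nonreciprocal media remove this restriction. Hassani Gangaraj, Hanson, Antezza and Silveirinha [6,7] found that the unidirectional plasmons of a magnetized plasma produce a lateral force proportional to $1/d^4$. In the lossless quasi-static limit, they showed that the component perpendicular to the bias has a polarization-independent sign. Its strength still depends on the polarization, which controls the coupling to the plasmon beams [8].

Later studies treated magneto-optical polarization conversion [9] and thermal propulsion of plates and isotropic particles [10,11]. The closest to our goal is that of Paul and Gomez-Diaz [12], who found a recoil term above drift-biased graphene that is nearly independent of the illumination. In that system a spin-dependent term becomes comparable for nearly circular dipoles and can reverse the total force. To our knowledge, no earlier proposal gives the same lateral force for all dipoles.

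In this Letter we first determine the best that one surface can do. We then construct a two-wall structure in which the force perpendicular to the bias has no polarization dependence at all. Finally, we show that the remaining dependence, in the force along the bias, is the least that a planar near-field structure allows.

We adopt the model of Refs. [6,7]: a two-level atom with transition frequency $\omega_0$ and dipole element $\boldsymbol\gamma$, in the electric-dipole and Markov approximations, without thermal photons. In a $z$-stratified environment the lateral force is [7]

$$
\mathcal F_\alpha=2\rho_{ee}\,\mathrm{Re}\{\boldsymbol\gamma^*\cdot\partial_\alpha\mathbf E_s\}\equiv\rho_{ee}\,\boldsymbol\gamma^\dagger\mathbf M^\alpha\boldsymbol\gamma,\qquad\alpha=x,y. \tag{1}
$$

Here $\rho_{ee}$ is the excited-state population, and $\mathbf E_s$ is the scattered field of a classical dipole $\boldsymbol\gamma$, evaluated at the atom. The matrices $\mathbf M^\alpha$ are Hermitian. The result of Ref. [6] says that $\mathbf M^x$ is semidefinite. We want it to be a nonzero multiple of the identity.

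A plasma biased along $+y$ has relative permittivity $\varepsilon_t(\mathbf I-\hat{\mathbf y}\hat{\mathbf y})+\varepsilon_a\hat{\mathbf y}\hat{\mathbf y}+i\varepsilon_g\hat{\mathbf y}\times\mathbf I$, with

$$
\varepsilon_\pm\equiv\varepsilon_t\pm\varepsilon_g=\varepsilon_\infty\Big(1-\frac{X}{1+i\nu\mp Y}\Big),\qquad
\varepsilon_a=\varepsilon_\infty\Big(1-\frac{X}{1+i\nu}\Big). \tag{2}
$$

The parameters $X=\omega_p^2/\omega_0^2$, $Y=\omega_c/\omega_0$ and $\nu=\Gamma/\omega_0$ contain the plasma frequency, the cyclotron frequency and the collision rate. Reference [6] takes $\varepsilon_\infty=1$, while InSb has $\varepsilon_\infty\approx15.7$.

Write the in-plane wave vector as $k(C,S)$, with $C=\cos\theta$ and $S=\sin\theta$. In the quasi-static limit, a plasma filling $z<0$ has the reflection coefficient $r=(\varepsilon_\theta-1)/(\varepsilon_\theta+1)$, where

$$
\varepsilon_\theta=\varepsilon_tq+\varepsilon_gC,\qquad q=\sqrt{C^2+S^2\varepsilon_a/\varepsilon_t},\quad\mathrm{Re}\,q>0. \tag{3}
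$$

Consider first an atom at height $d$ above an arbitrary passive planar substrate, which may be layered, lossy, nonreciprocal or spatially dispersive. As derived in the Supplementary Material (SM), the quasi-static force matrix is

$$
\mathbf M^x=-\frac1{4\pi^2\varepsilon_0}\int C\,\mathbf v\mathbf v^\dagger\,d\mu,\qquad
d\mu=d\theta\int_0^\infty dk\,k^3e^{-2kd}\,\mathrm{Im}\,r(k,\theta), \tag{4}
$$

with $\mathbf v=(iC,iS,-1)^T$. Passivity gives $d\mu\ge0$. *If the force is not identically zero and does not change sign with the polarization, then its extreme values at fixed $|\boldsymbol\gamma|$ and $\rho_{ee}$ obey*

$$
\frac{\min|\mathcal F_x|}{\max|\mathcal F_x|}\le3-2\sqrt2 . \tag{5}
$$

To prove this, let $m_n=|\int C^nd\mu|$. Up to a common factor, the $xz$ block of $\mathbf M^x$ has diagonal entries $m_3$ and $m_1$, and off-diagonal entries of modulus $m_2$. Since $|C|\le1$, we have $m_2\ge m_3$. The eigenvalues $0\le\lambda_1\le\lambda_2$ of the block therefore satisfy

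$$
\frac{\lambda_1\lambda_2}{(\lambda_1+\lambda_2)^2}\le\frac{m_3(m_1-m_3)}{(m_1+m_3)^2}=\frac18-\frac{(m_1-3m_3)^2}{8(m_1+m_3)^2}\le\frac18 .
$$

This gives $\lambda_1/\lambda_2\le3-2\sqrt2$, and hence Eq. (5).

The bound is sharp among passive reflection coefficients. Concentrate unit weight of $\mu$ at $C=1$, and weight $1/\delta$ at each of the two angles with $C=\delta$. As $\delta\to0$, the eigenvalues of $\int C\,\mathbf v\mathbf v^\dagger d\mu$ tend to $2-\sqrt2$, $2$ and $2+\sqrt2$, which saturates Eq. (5).

For the two-beam emission of Ref. [6] the ratio is zero. The beams share one value $C=C_0$, so the dipole $\boldsymbol\gamma\propto(i,0,C_0)$ excites neither. Absorption then decides which way this dipole moves. Let $\varepsilon_\infty=1$ and $0<\omega_c<\omega_p/2$, and take $\omega_0$ in the part of the plasmon band where $-1<C_0<0$. We prove in the SM that, *for every sufficiently small $\Gamma>0$, the quasi-static force on this dipole is opposite to that on a vertical dipole*. The reversed force is of first order in $\Gamma$.

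The obstacle in Eq. (5) is the spin term $m_2$, which a second wall can cancel. We place the atom at $z=0$ in a vacuum slit $|z|<d$. Each wall consists of an isotropic coating, $d<|z|<d+t$, backed by a plasma half-space. The coatings are mirror images of each other. The bias points along $+y$ below the slit and along $-y$ above it, an antiparallel arrangement known from one-way waveguides [13]. Our main result is the following.

*Fix any $\varepsilon_\infty\ge1$ and any ratio $t/d>0$, and set $\omega_c=\omega_0$. For every sufficiently small $\nu>0$, and all $\omega_0d/c$ below a positive threshold depending on $\nu$, there are a plasma frequency with $3/2<X<5/3$ and a coating for which the fully retarded force is*

$$
\boxed{\;\mathcal F_x=\rho_{ee}\,f\,\frac{|\boldsymbol\gamma|^2}{\varepsilon_0d^4}\quad\text{for all }\boldsymbol\gamma\in\mathbb C^3.\;} \tag{6}
$$

*The number $f$ lies between two positive constants independent of $\nu$ and $d$. The coating has at most two layers, each of positive permittivity. If $\varepsilon_\infty\ge9$, one layer with permittivity $0<\varepsilon_s<1$ suffices.*

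We begin the proof with symmetry. The structure is invariant under the reflections $y\to-y$ and $z\to-z$, which both preserve $\mathcal F_x$. Hence $\mathbf M^x=\mathrm{diag}(M_1,M_2,M_3)$ at any distance and any loss. It remains to find a common zero of

$$
\Delta_1=M_1-M_2,\qquad\Delta_2=M_1+M_2-2M_3,
$$

at which $M_1+M_2>0$.

In the quasi-static limit, in-plane dipoles couple to the even potential $\cosh kz$, and vertical dipoles to the odd potential $\sinh kz$. Continue these two potentials, labeled $j=e,o$, through a lossless coating. Let $\phi_j(k)$ be their values at its outer face, and let $y_j(k)=\varepsilon\,\partial_z\phi_j/(k\phi_j)>0$ be the admittances there. Then (see the SM)

$$
(M_1,M_2,M_3)=-\frac1{4\pi^2\varepsilon_0}\int d\theta\,dk\;k^3C\,\big(C^2w_e,\;S^2w_e,\;w_o\big),\qquad
w_j=\frac{\mathrm{Im}\,\varepsilon_\theta}{\phi_j^2\,|\varepsilon_\theta+y_j|^2}. \tag{7}
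$$

Put $b=X-1\in[\tfrac12,\tfrac23]$ and let $\nu\to0$ at $Y=1$. For $C>0$, $\varepsilon_\theta$ diverges and nothing is emitted. For $\xi=-C>0$,

$$
\varepsilon_\theta\to\varepsilon_\infty\,\frac{\xi^2-b}{2\xi}. \tag{8}
$$

Thus $w_j\to\pi\delta(\varepsilon_\theta+y_j)/\phi_j^2$, and the angular integral gives

$$
(M_1,M_2,M_3)=\frac1{\pi\varepsilon_0\varepsilon_\infty}\int_0^\infty dk\,k^3\left(\frac{\xi_e^2h_e}{\phi_e^2},\;\frac{(1-\xi_e^2)h_e}{\phi_e^2},\;\frac{h_o}{\phi_o^2}\right), \tag{9}
$$

$$
\eta_j=\frac{y_j}{\varepsilon_\infty},\qquad\xi_j=\sqrt{b+\eta_j^2}-\eta_j,\qquad h_j=\frac{\xi_j^3}{(\xi_j^2+b)\sqrt{1-\xi_j^2}}. \tag{10}
$$

All three entries are strictly positive. Even the uncoated slit therefore pushes every dipole in the same direction.

The plasma frequency controls $\Delta_1$, whose integrand has the sign of $2\xi_e^2-1$. At $b=1/2$ we have $\xi_e^2<b$, so $\Delta_1<0$. Now suppose that the coating satisfies

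$$
\eta_e(k)\le1/9\quad\text{for all }k. \tag{11}
$$

Since $\xi_e^2+2\xi_e\eta_e=b$ and $\tfrac12+\tfrac{\sqrt2}9<\tfrac23$, it follows that $\xi_e^2>1/2$ at $b=2/3$. There $\Delta_1>0$.

The coating controls $\Delta_2$. For $\xi^2\le b\le2/3$,

$$
\frac{\partial\ln h}{\partial\ln\xi}=3+\frac{\xi^2}{1-\xi^2}-\frac{2\xi^2}{\xi^2+b}
$$

lies between $2$ and $3+\tfrac32\xi^2\le4$. Also $-\partial_\eta\ln\xi=(b+\eta^2)^{-1/2}\le\sqrt2$. Consequently

$$
\bar h\,e^{-4\sqrt2\,\eta_j}\le h_j\le\bar h,\qquad\bar h=\tfrac12\sqrt{b/(1-b)}. \tag{12}
$$

Define $J_j=\int_0^\infty k^3\phi_j^{-2}dk$. Because $e^{-4\sqrt2/9}>1/2$, Eqs. (11) and (12) give $\Delta_2>0$ whenever $J_e>4J_o$.

Take $\varepsilon_\infty\ge9$ and a single layer with $0<\varepsilon_s\le1$. Then $y_e\le\tanh k(d+t)$ by Eq. (S2) of the SM, so Eq. (11) holds. Moreover,

$$
\begin{aligned}
\phi_e&=\cosh kd\cosh kt+\varepsilon_s^{-1}\sinh kd\sinh kt,\\
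\phi_o&=\sinh kd\cosh kt+\varepsilon_s^{-1}\cosh kd\sinh kt.
\end{aligned} \tag{13}
$$

As $\varepsilon_s\to0$, the quantity $J_o/\varepsilon_s^2$ stays below the finite integral $\int k^3(\cosh kd\,\sinh kt)^{-2}dk$. In contrast, $J_e/\varepsilon_s^2$ increases to $\int k^3(\sinh kd\,\sinh kt)^{-2}dk=\infty$. Hence, at some small value $\varepsilon_s=\varepsilon_{\min}$, we have $\Delta_2>0$ for all $b$ in our interval.

At $\varepsilon_s=1$, put $s=k(d+t)$, so that $\phi_e=\cosh s$, $\phi_o=\sinh s$ and $y_o=\coth s$. We use

$$
\int_0^\infty\frac{s^3\,ds}{\cosh^2s}=\frac98\zeta(3),\qquad
\int_0^\infty\frac{s^3\,ds}{\sinh^2s}=\frac32\zeta(3),\qquad
\int_0^\infty\frac{s^3\coth s\,ds}{\sinh^2s}=\frac32\zeta(2).
$$

Equation (12) and Jensen's inequality, with weight $s^3/\sinh^2s$, yield

$$
\frac{2M_3}{M_1+M_2}\ge\frac83\exp\Big[-\frac{4\sqrt2\,\zeta(2)}{9\,\zeta(3)}\Big]>1.1 . \tag{14}
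$$

Thus $\Delta_2<0$ at $\varepsilon_s=1$.

We have found a rectangle, $[\tfrac12,\tfrac23]\times[\varepsilon_{\min},1]$, on which $\Delta_1$ has opposite signs on one pair of opposite edges and $\Delta_2$ on the other pair. For general $\varepsilon_\infty\ge1$, the SM gives a two-layer family of coatings with the same property.

The SM also proves two continuity statements. Equation (7) tends to Eq. (9) uniformly on the rectangle as $\nu\to0$. At fixed $\nu>0$, the retarded matrix $d^4\mathbf M^x$ is jointly continuous in the material parameters and in small $\omega_0d/c$, and it reduces to Eq. (7) at $\omega_0d/c=0$. The strict edge inequalities therefore hold for the lossy, retarded problem, as do positive upper and lower bounds on $d^4(M_1+M_2)$.

By the Poincaré–Miranda theorem [14], two continuous functions with this sign pattern on a rectangle have a common zero. At that point $M_1=M_2=M_3>0$, which proves Eq. (6). The same continuity argument allows a small loss in the coating and a small detuning of $\omega_c$ from $\omega_0$.

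The other lateral component cannot also be made constant. In any quasi-static planar structure, the in-plane field of each Fourier component is parallel to its wave vector. For $\alpha,i,j\in\{x,y\}$, the element $M^\alpha_{ij}$ is thus an integral of $k_\alpha k_ik_j$ against one real weight, and

$$
M^y_{xy}=M^x_{yy}. \tag{15}
$$

If $\mathcal F_x$ is polarization independent, $\mathcal F_y$ must therefore differ by $2\mathcal F_x$ between dipoles along $\hat{\mathbf x}+\hat{\mathbf y}$ and $\hat{\mathbf x}-\hat{\mathbf y}$. In our slit the mirror symmetries eliminate all other elements of $\mathbf M^y$. In the quasi-static limit $\mathcal F_y$ then ranges over exactly $[-\mathcal F_x,\mathcal F_x]$, the smallest possible spread.

The design becomes explicit if we take $\varepsilon_\infty\gg1$ and then $t\gg d$. In the first limit $\xi_j\to\sqrt b$, so the conditions reduce to $b=1/2$ and $J_e=2J_o$. In the second, $J_e\to9\zeta(3)/(8t^4)$ and $J_o\to3\zeta(3)\varepsilon_s^2/(2t^4)$. To leading order,

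$$
\omega_c=\omega_0,\qquad\omega_p=\sqrt{\tfrac32}\,\omega_0,\qquad\varepsilon_s=\sqrt{\tfrac38},\qquad
\mathcal F_x=\rho_{ee}\frac{9\zeta(3)\,|\boldsymbol\gamma|^2}{32\pi\varepsilon_0\varepsilon_\infty t^4}. \tag{16}
$$

The plasmon wave vectors lie at $45^\circ$ to the $-x$ axis, which balances the two in-plane dipoles. The coating weakens the normal field in the slit until the vertical dipole matches them. For InSb, Eq. (16) gives about $0.11\rho_{ee}$ times the force scale $3|\boldsymbol\gamma|^2/(16\pi\varepsilon_0t^4)$ of Ref. [6] at the same atom–plasma distance. Under strong pumping $\rho_{ee}\to1/2$ [6], so the steady force is also polarization independent.

Exact equality requires tuning two parameters and holding the atom on the midplane. We have not computed the thresholds on loss and distance. We also take the bias profile as given and, as in Ref. [6], use a local plasma model. Nonlocal corrections [11] are not included in Eq. (6).

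In summary, a single passive surface cannot reduce the polarization variation of the near-field recoil below a factor $3+2\sqrt2$, and above a weakly damped plasma even its sign can vary. Two coated, oppositely biased plasmas remove the variation of the force perpendicular to the bias entirely. They preserve the $1/d^4$ scaling, and the result holds with absorption and retardation.

---

## Supplementary Material

### Quasi-static force matrices

The potential of a unit charge has the in-plane Fourier amplitude $e^{-k|z-z'|}/(2\varepsilon_0k)$. Define the admittance $A$ of a wall as the normal displacement entering it, divided by $\varepsilon_0k\phi$. The wall reflects the potential with amplitude $-r$, where $r=(A-1)/(A+1)$.

In a plasma filling $z<0$, the equation $\nabla\cdot\mathbf D=0$ gives $\phi\propto e^{kqz}$. Then $\mathbf E=-k(iC,iS,q)\phi$ and $D_z=-\varepsilon_0k\varepsilon_\theta\phi$, which is Eq. (3).

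If $g$ is the scattered potential of a unit charge, the scattered dipole field is $-\nabla(\boldsymbol\gamma\cdot\nabla')g$. Above one wall, $g=-re^{-k(z+z')}/(2\varepsilon_0k)$. The field amplitude at the atom is then $kre^{-2kd}\,\mathbf v\mathbf v^\dagger\boldsymbol\gamma/(2\varepsilon_0)$. Inserting this in Eq. (1), with $\partial_x\to ikC$ and measure $k\,dk\,d\theta/4\pi^2$, gives Eq. (4).

In the slit both walls have the same admittance. With $\tau=re^{-2kd}$, summing the multiple reflections gives

$$
g=-\frac1{\varepsilon_0k}\Big[\frac{\tau}{1+\tau}\cosh kz\cosh kz'+\frac{\tau}{1-\tau}\sinh kz\sinh kz'\Big].
$$

Equation (1) now takes the form (7), with

$$
w_e=2\,\mathrm{Im}\frac{\tau}{1+\tau}=\frac{\mathrm{Im}A}{|A\cosh kd+\sinh kd|^2},
$$

and with $\cosh$ and $\sinh$ interchanged for $w_o$.

In the coating put $\psi=\varepsilon\,\partial_z\phi/k$. The solution with $(\phi,\psi)=(1,-\varepsilon_\theta)$ at $z=d+t$ has values $(a,-Aa)$ at $z=d$, for some $a$. Conservation of $\mathrm{Im}(\phi^*\psi)$ gives $|a|^2\,\mathrm{Im}A=\mathrm{Im}\,\varepsilon_\theta$. Constancy of its Wronskian with the even solution gives $a(A\cosh kd+\sinh kd)=\phi_e(\varepsilon_\theta+y_e)$. The odd solution is treated in the same way, and the weights in Eq. (7) follow.

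A layer of thickness $\ell$ and permittivity $\varepsilon>0$ acts as

$$
(\phi,\psi)\mapsto\big(\phi\cosh k\ell+\varepsilon^{-1}\psi\sinh k\ell,\;\;\varepsilon\phi\sinh k\ell+\psi\cosh k\ell\big). \tag{S1}
$$

With $T=\tanh k\ell$, a positive admittance transforms as

$$
y\mapsto\frac{y+\varepsilon T}{1+yT/\varepsilon}\le\min\{y+\varepsilon T,\;\varepsilon/T\}. \tag{S2}
$$

The transformed admittance increases with $\varepsilon$, which gives the bound on $y_e$ used before Eq. (13).

### Coating for an arbitrary background permittivity

Let $\varepsilon_\infty\ge1$. Use two layers of thickness $\ell=t/2$, with permittivity $p\ge1$ next to the vacuum and $\delta/p$ next to the plasma, where $0<\delta<1$. By Eq. (S2),

$$
y_e\le\min\{pk(d+t),\;(\delta/p)\coth k\ell\}.
$$

Apply the first bound for $k\ell\le\sqrt\delta/p$ and the second otherwise. This gives $y_e\le\max\{\sqrt\delta\,(d+t)/\ell,\;\delta+\sqrt\delta\}$. For small $\delta$, Eq. (11) therefore holds for all $p$.

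At $p=1$ the structure is the one-layer slit of Eq. (13), with $(d,t,\varepsilon_s)$ replaced by $(d+\ell,\ell,\delta)$. We may thus fix $\delta$ so small that also $J_e>4J_o$. Then $\Delta_2>0$ at $p=1$.

For large $p$, Eq. (S1) gives $\phi_e\ge(1+p^2k^2\ell^2/\delta)\cosh kd$, so $M_1+M_2=O(p^{-4}\ln p)$. On the interval $p^{-1/2}\le k\ell\le2p^{-1/2}$, Eqs. (S1) and (S2) give $\phi_o=O(p^{1/2})$ and $y_o=O(p^{-1/2})$. By Eq. (12), this interval alone contributes at least a positive constant times $p^{-3}$ to $M_3$.

These estimates are uniform in $b$, so $\Delta_2<0$ at some $p=p_{\max}$. The required rectangle is $[\tfrac12,\tfrac23]\times[1,p_{\max}]$.

### Limit of small damping

All estimates here are uniform on either rectangle. At $Y=1$ we have $\varepsilon_+=\varepsilon_\infty(1+iX/\nu)$, while $\varepsilon_-$ stays bounded and $\varepsilon_a\to-\varepsilon_\infty b$. We first integrate over $\theta$ for admittances in a bounded range $0\le y\le y_1$. Fix a small $\beta>0$ and divide the angles into three sets.

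For $C\ge\beta$, we have $\varepsilon_\theta=\varepsilon_+C+O(1)$, so the contribution is $O(\nu)$.

For $C=-\xi\le-\beta$, write $\varepsilon_\theta=\varepsilon_-\xi+\varepsilon_aS^2/(q+\xi)$. This is analytic in $\theta$ and $\nu$ at $\nu=0$, where $q=\xi$, and there it equals Eq. (8). For small $\beta$, the two zeros of $\varepsilon_\theta+y$ have $\beta<\xi\le\sqrt{2/3}$ and are simple in $\theta$. Since $\mathrm{Im}\,\varepsilon_\theta>0$ for $\nu>0$, the Sokhotski–Plemelj formula applies uniformly in $y$. At the zeros,

$$
|\partial_\theta\varepsilon_\theta|=\frac{\varepsilon_\infty(\xi^2+b)\sqrt{1-\xi^2}}{2\xi^2},
$$

which gives the integrands of Eq. (9).

For $|C|<\beta$, squaring Eq. (3) gives

$$
\varepsilon_\theta^2-(\varepsilon_+-\varepsilon_-)C\varepsilon_\theta-\varepsilon_+\varepsilon_-C^2-\tfrac12(\varepsilon_++\varepsilon_-)\varepsilon_aS^2=0.
$$

If $|\varepsilon_\theta|\le y_1+1$, division by $\varepsilon_+$ would give $C\varepsilon_\theta+\varepsilon_-C^2+\varepsilon_aS^2/2=O(\nu)$. This is impossible for small $\beta$ and $\nu$, because $\varepsilon_a$ stays away from zero. Hence $|\varepsilon_\theta+y|\ge1$, and this set contributes $O(\beta)$, which is arbitrarily small.

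The integrals $J_j$ converge, $y_e$ is bounded, and $y_o$ is bounded for $k\ge k_1>0$. Only the odd channel at $k<k_1$ remains. There Eq. (S1) gives $\phi_o=k\Lambda+O(k^3)$ and $\psi_o=1+O(k^2)$, with $\Lambda=\int_0^{d+t}dz/\varepsilon$. So $y_o$ is monotone for small $k$, and $\phi_o^2|dy_o/dk|\to\Lambda$. Changing variables from $k$ to $y_o$,

$$
\int_0^{k_1}k^3w_o\,dk\le\frac{2k_1^3}{\Lambda}\int_{-\infty}^{\infty}\frac{\mathrm{Im}\,\varepsilon_\theta\;dy}{|\varepsilon_\theta+y|^2}=\frac{2\pi k_1^3}{\Lambda}
$$

for all $\theta$ and $\nu$. Letting $k_1\to0$ completes the proof of uniform convergence.

### Retardation

Measure lengths in units of $d$, and put $\kappa=\omega_0d/c$ and $L=1+t/d$. For fixed $\nu>0$ the permittivity is bounded, and there is an $a_0>0$ with two properties. In the core $|z|<L$, $\varepsilon$ is a scalar with $\mathrm{Re}\,\varepsilon\ge a_0$ and $\mathrm{Im}\,\varepsilon\ge0$. Outside the core, $(\varepsilon-\varepsilon^\dagger)/2i\ge a_0$. Below, $\|\cdot\|$ is the $L^2$ norm, and $\lesssim$ hides constants depending only on $a_0$, $L$ and the bound on $\varepsilon$.

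Let $\Phi=e^{i\kappa|\mathbf r|}/(4\pi\varepsilon_0|\mathbf r|)$, and let $\chi$ be a smooth cutoff, compactly supported in the vacuum and equal to one near the atom. Write the total field as

$$
\mathbf E=\nabla(\chi\,\boldsymbol\gamma\cdot\nabla\Phi)+\kappa^2\chi\Phi\boldsymbol\gamma+\mathbf u .
$$

Near the atom $\mathbf u=\mathbf E_s$. Maxwell's equations become

$$
\nabla\times\nabla\times\mathbf u=\kappa^2(\varepsilon\mathbf u+\mathbf j),\qquad\nabla\cdot(\varepsilon\mathbf u+\mathbf j)=0. \tag{S3}
$$

The source $\mathbf j$ is smooth, compactly supported, zero near the atom, and continuous in $\kappa\ge0$.

At $\kappa=0$ we replace the first equation by $\nabla\times\mathbf u=0$, which is the quasi-static problem. It has a unique solution by the Lax–Milgram lemma, since the Hermitian part of $e^{-i\alpha}\varepsilon$ is uniformly positive for $\alpha$ slightly below $\pi/2$.

For $\kappa>0$, multiply the first equation by $\mathbf u^*$ and integrate. The imaginary and real parts give

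$$
\|\mathbf u\|_{\rm out}^2\lesssim\|\mathbf j\|\,\|\mathbf u\|,\qquad
\|\nabla\times\mathbf u\|\lesssim\kappa\,(\|\mathbf u\|+\|\mathbf j\|). \tag{S4}
$$

To control the core, set $B=\|\mathbf u\|_{\rm out}+\|\nabla\times\mathbf u\|+\|\mathbf j\|$. Choose a smooth $\chi_1(z)$ equal to one in the core and zero for $|z|\ge L+1$. Define

$$
V=\int_{-\infty}^z\chi_1u_z\,dz',\qquad\mathbf a=\chi_1\mathbf u-\nabla V .
$$

Then $a_z=0$, and $\mathbf a$ vanishes for $z<-L-1$. Up to sign, $\partial_za_x$ and $\partial_za_y$ are components of $\nabla\times(\chi_1\mathbf u)$. On the slab $|z|<L+1$ we therefore have

$$
\|\mathbf a\|\lesssim B,\qquad\|V\|+\|\nabla V\|\lesssim\|\mathbf u\|+B .
$$

Test the divergence equation with $\chi_1V$, whose gradient equals $\mathbf u-\mathbf a$ in the core. The real part gives $\|\mathbf u\|_{\rm core}^2\lesssim B(\|\mathbf u\|+B)$, and hence $\|\mathbf u\|\lesssim B$. Together with Eq. (S4), this yields

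$$
\|\mathbf u\|\lesssim\|\mathbf j\|\qquad\text{for all sufficiently small }\kappa. \tag{S5}
$$

The estimate holds for any square-integrable source. It also holds for the adjoint problem, whose complex conjugate has permittivity $\varepsilon^T$. Thus Eq. (S3) has a unique solution.

Now take a convergent sequence of material parameters and small values of $\kappa$. By Eq. (S5) the solutions are bounded in $L^2$. Every weak limit solves the limiting problem, and by Eq. (S4) it is curl-free if $\kappa\to0$. Uniqueness implies that the whole sequence converges weakly. Near the atom $(\nabla^2+\kappa^2)\mathbf u=0$, so interior elliptic estimates give convergence of all derivatives there. Hence $d^4\mathbf M^\alpha$ is jointly continuous, including at $\kappa=0$.

### Force reversal above one damped plasma

Take $\varepsilon_\infty=1$ and $0<\omega_c<\omega_p/2$. The part of the plasmon band with $-1<C_0<0$ is

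$$
\tfrac12\Big(\sqrt{2\omega_p^2+\omega_c^2}-\omega_c\Big)<\omega_0<\sqrt{(\omega_p^2+\omega_c^2)/2}\,.
$$

In this range $Y<1<X$, and $R=\sqrt{X+Y^2-1}$ satisfies $1<R<1+Y$. Put $X'=X/(1-Y^2)$ and $\sigma=S^2Y^2/R^2$. At $\nu=0$, Eqs. (2) and (3) give

$$
q^2-Y^2C^2=(1-Y^2)(1-\sigma),\qquad C^2\le q^2\le1-\sigma,
$$

$$
(1+\varepsilon_\theta)\,\big[1-q+X'(q-YC)\big]=X'Y^2(C-C_0)(C-C_1). \tag{S6}
$$

Here $C_0=(1-R)/Y$ and $C_1=(1+R)/Y>1$, and the square bracket is positive.

Integrating the dissipation over the depth of the plasma gives, to first order in $\nu$,

$$
\mathrm{Im}\,\varepsilon_\theta=\frac{\nu X}{2q}\Big[\frac{(q+C)^2}{2(1-Y)^2}+\frac{(q-C)^2}{2(1+Y)^2}+S^2\Big]=\frac{\nu X\,(q+YC)^2N(C)}{2q\,(1-Y^2)^2},
$$

where $N(C)=2+\sigma(q-YC)^2/(1-\sigma)^2$.

As $\nu\to0$, the weight $\mathrm{Im}\,r=2\,\mathrm{Im}\,\varepsilon_\theta/|1+\varepsilon_\theta|^2$ concentrates at $C_0<0$. By Eq. (4), a vertical dipole has $\mathcal F_x>0$.

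For $\boldsymbol\gamma=(i,0,C_0)$ we have $|\mathbf v^\dagger\boldsymbol\gamma|^2=(C-C_0)^2$. This factor cancels the resonance, so $(C-C_0)^2\,\mathrm{Im}\,r/\nu$ is uniformly bounded. By dominated convergence and Eq. (S6), $\mathcal F_x/\nu$ tends to a negative constant times $\int C\,\Psi(C)\,d\theta$, where

$$
\Psi(C)=\frac{N(C)}{(C_1-C)^2}\cdot\frac{\big[(1-q)(q+YC)+X(1-\sigma)\big]^2}{q}.
$$

It suffices to show that $\Psi(C)>\Psi(-C)$ for $C>0$. Both $q$ and $\sigma$ are even in $C$, so the second factor is at least as large at $C$ as at $-C$. For the first factor,

$$
\frac{N(-C)}{N(C)}\le1+\frac{2\sigma qYC}{(1-\sigma)^2},\qquad
\Big(\frac{C_1+C}{C_1-C}\Big)^2>1+\frac{4YC}{1+R}.
$$

We therefore need $(1+R)\,\sigma q/(1-\sigma)^2\le2$.

The condition $\omega_c<\omega_p/2$ means $5Y^2<R^2+1$, so $\sigma<(1+R^{-2})/5<2/5$. By convexity, $(1+R)(1+R^{-2})\le4$ on $1\le R\le2$. Using $q\le\sqrt{1-\sigma}$,

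$$
\frac{(1+R)\,\sigma q}{(1-\sigma)^2}\le\frac45\Big(\frac53\Big)^{3/2}<2 .
$$

Hence this dipole has $\mathcal F_x<0$ for all sufficiently small $\nu>0$.
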